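# Robust simulation and halting computation in continuous chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that rate constants can be compiled out of continuous chemical reaction networks (CRNs). A mass-action CRN is *robust* if it behaves correctly for every choice of positive rate constants. Calabrese, Doty and Latifi introduced this notion and showed that robust CRNs compute piecewise affine functions in the limit $t\to\infty$. Most CRN designs are not robust. For example, the reactions $\emptyset\to Y_1$ and $Y_1\to Y_1+Y_2$ trace a parabola whose shape is set by the ratio of their rate constants.

We first show that, for any $\varepsilon>0$, any CRN with $m$ reactions, prescribed rate constants and a positive initial state is simulated by a CRN with $2m+5$ reactions *whose own rate constants are arbitrary*. The simulator holds the original species almost still while it measures its rate constants. From then on, forever, those species obey the original equations on a rescaled clock, with every prescribed constant correct to within a factor $1\pm\varepsilon$. There is no transient during which the behavior is wrong. We also show that $\varepsilon=0$ is impossible.

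Turning to exact computation, we consider CRNs that never consume their output, and so can never retract it. On a box of positive inputs, the bounded nonzero functions that they robustly compute are exactly the positive lower semicontinuous ones. With rational initial context, they are exactly the positive lower semicomputable ones. In particular, a CRN can run a Turing machine and announce that it has halted, and no choice of rate constants makes the announcement false.

## 1 Introduction

A *chemical reaction network* (CRN) is a finite list of reactions, such as $A+B\to C$, among abstract species. In the continuous model each species has a real concentration. Under *mass-action* kinetics this reaction runs at rate $k\cdot A\cdot B$, where $k>0$ is its *rate constant*. Since CRNs can be implemented with DNA [19], they serve as a programming language for chemistry.

A program in this language has two ingredients. Its stoichiometry is discrete and can be engineered exactly. Its rate constants are real numbers and are hard to set in the laboratory [20]. Yet most designs, from multipliers to oscillators, rely on the second ingredient. How much of the language survives if the programmer can neither choose the rate constants nor bound them? We show that, up to an arbitrarily small perturbation, all of it does.

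### 1.1 Computation with uncertain rates: Related work

With prescribed rate constants, continuous CRNs are Turing universal [10], by way of polynomial differential equations [2]. Recent work studies the speed of such computation and its implementation with bounded concentrations [1, 9].

Several approaches weaken the demands on rate constants without removing them. Senum and Riedel [16] and Jiang, Riedel and Parhi [12] ask only that reactions labeled "fast" be much faster than those labeled "slow". Klinge, Lathrop and Lutz [13] simulate finite automata with rate constants that may wander near their nominal values. Absolute concentration robustness [17] and antithetic integral feedback [3] make a steady-state value insensitive to most parameters, but that value is still a function of some rate constants.

At the other extreme, *stable* computation lets an adversary choose all reaction rates at all times. Chen, Doty, Reeves and Soloveichik [8] proved that exactly the positive-continuous, piecewise rational linear functions are stably computable. Chalk, Kornerup, Reeves and Soloveichik [7] showed that composing such CRNs requires *output-oblivious* ones, whose output is not a reactant. Without initial context, these compute exactly the superadditive functions in that class. Turing universality returns if the model is extended with reactions that test for the exact absence of a species [4].

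The closest work is that of Calabrese, Doty and Latifi [5]. Their *robust* computation keeps mass-action kinetics and lets the adversary fix arbitrary positive rate constants. They robustly decide Boolean combinations of threshold predicates and robustly compute the corresponding piecewise affine functions, and they conjecture that nothing more is possible. Their definition constrains only the limit of the output. It does not address the shape of the trajectory, or whether an answer read at a finite time can be trusted.

### 1.2 Our results

Our first main result (Theorem 3.4) is a compiler. It takes a CRN with prescribed rate constants and produces a CRN that simulates it for *all* rate constants, from time $0$ to time $\infty$. The error is an arbitrarily small perturbation of the prescribed constants and of the initial state. If the simulated trajectory is bounded, the simulation asymptotically runs at constant speed. Thus every behavior that survives small time-dependent errors in the rate constants can be made to survive total ignorance of them. Section 4 applies this to arbitrary vector fields.

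Our second main result (Theorem 3.7) characterizes exact robust computation by output-oblivious CRNs, for bounded functions on a box of positive inputs. The answer is the positive lower semicontinuous functions, which need not be piecewise affine, superadditive or even monotone. Such a CRN displays a correct lower bound on the answer at every moment. This gives Turing machine simulation with a halting signal (Corollary 4.3).

The obstacle in both results is that a CRN cannot just wait until it has probably calibrated itself. The adversary can make the reactions that end the wait fast and those that calibrate slow. Our main tool is a *gate* (Lemmas 3.2 and 3.3) that cannot be opened early. It first runs at a deliberately exaggerated rate, against a conservation law that stops it if it is too fast. Getting past this test proves a bound on a ratio of rate constants, and since the constants never change, the bound remains valid.

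We use two known devices throughout. A catalyst shared by several reactions acts on them as a change of time (see, e.g., [9]). A quantity that drifts to $0$ or $\infty$ eventually dominates any fixed rate constants, as in the majority network of [5].

The results have costs. The compiled reactions have many reactants, some auxiliary species are unbounded, and we do not bound the start-up time.

## 2 Preliminaries

We identify a species with its concentration. We write $\mathrm{ReLU}(x)=\max(x,0)$, and $\mathbf y^{\mathbf r}=\prod_S \mathbf y(S)^{\mathbf r(S)}$. A *positive box* is a product of closed intervals with positive rational endpoints.

**Definition 2.1.** Let $I$ be a positive box. A function $f:I\to\mathbb R$ is *lower semicontinuous* if there is a list of open rational boxes $O_i$ and rationals $h_i$ such that $f(\mathbf x)=\sup\{h_i:\mathbf x\in O_i\}$ for all $\mathbf x\in I$. It is *lower semicomputable* if the list can be taken to be computable.

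The first notion agrees with the usual one. Every computable real function on $I$ is lower semicomputable.

### 2.1 Chemical reaction networks

A CRN $\mathcal C$ has a finite set $\Lambda$ of species and reactions $1,\dots,m$. Reaction $j$ has a reactant vector $\mathbf r_j\in\mathbb N^\Lambda$ and a net change $\mathbf M_j\in\mathbb Z^\Lambda$ with $\mathbf r_j+\mathbf M_j\ge 0$. Given rate constants $k_j>0$, its mass-action trajectory solves
$$\mathbf y'=\sum_j k_j\,\mathbf y^{\mathbf r_j}\,\mathbf M_j .$$
The *flux* of reaction $j$ is $u_j(t)=\int_0^t k_j\mathbf y^{\mathbf r_j}$, so that $\mathbf y(t)=\mathbf y(0)+\mathbf M\mathbf u(t)$. We use the following standard facts.

**Observation 2.2.** Concentrations stay nonnegative, and a positive concentration stays positive. The species present at any time $t>0$ form the smallest set that contains the species present initially, and contains the products of a reaction whenever it contains its reactants.

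We often specify a CRN in terms of its fluxes. We give each species as an affine function of the fluxes with integer coefficients, and we give each reaction its reactants. The constant terms are then the initial concentrations, and the coefficients are the net changes. This defines a CRN provided that every species decreased by a reaction is among its reactants, with sufficient multiplicity.

### 2.2 Robust simulation and computation

The next definition describes the errors that a simulation may make. It is close to the perturbation model of [13].

**Definition 2.3.** Fix a CRN $\mathcal C$, rate constants $\kappa_j$ and a state $\mathbf y_0$. An *$\varepsilon$-perturbed trajectory* is a curve $\tilde{\mathbf y}:[0,\tau_{\max})\to\mathbb R_{\ge0}^\Lambda$ such that:

1. $\tilde{\mathbf y}(0)=\mathbf y_0+\mathbf M\mathbf u$ for some $\mathbf u\ge0$ with $\|\mathbf u\|_1\le\varepsilon$;
2. $\tilde{\mathbf y}'=\sum_j\eta_j(\tau)\,\kappa_j\,\tilde{\mathbf y}^{\mathbf r_j}\mathbf M_j$ for continuous functions $\eta_j$ with values in $[1-\varepsilon,1+\varepsilon]$;
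3. $\tau_{\max}=\infty$ or $\tilde{\mathbf y}$ is unbounded.

**Definition 2.4 (robustly simulate).** Let $\mathcal C^*$ be a CRN containing the species $\Lambda$, with fixed initial concentrations for its other species. Start $\Lambda$ at $\mathbf y_0$, and let $\mathbf y(t)$ be the $\Lambda$-part of the trajectory. We say $\mathcal C^*$ *robustly $\varepsilon$-simulates* $(\mathcal C,\boldsymbol\kappa,\mathbf y_0)$ if, for every choice of its rate constants, its trajectory exists for all $t\geq0$ and there is a time $t_0$ such that:

1. for $t\le t_0$, $\mathbf y(t)=\mathbf y_0+\mathbf M\mathbf u(t)$ with $\mathbf u(t)\ge0$ and $\|\mathbf u(t)\|_1\le\varepsilon$;
2. for $t\ge t_0$, $\mathbf y(t)=\tilde{\mathbf y}(\tau(t))$, where $\tilde{\mathbf y}$ is an $\varepsilon$-perturbed trajectory and $\tau:[t_0,\infty)\to[0,\tau_{\max})$ is a bijection with continuous positive derivative;
3. if $\mathbf y$ is bounded, then $\tau'(t)$ converges to a positive constant.

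The time change must depend on the rate constants, since multiplying them all by one number rescales time.

A *chemical reaction computer* (CRC) is a CRN with input species $X_1,\dots,X_d$, an output species $Y$, and an *initial context*, which fixes the initial concentrations of the non-input species. The following is the definition of [5], restricted to a box of inputs.

**Definition 2.5 (robustly compute).** A CRC *robustly computes* $f:I\to\mathbb R_{\ge0}$ if, for every input $\mathbf x\in I$ and every choice of rate constants, $Y(t)\to f(\mathbf x)$ as $t\to\infty$. It is *output-oblivious* if $Y$ is not a reactant of any reaction.

In an output-oblivious CRC, $Y$ is nondecreasing. Hence $Y(t)\le f(\mathbf x)$ at all times, for all rate constants.

## 3 Robust simulation and computation by continuous CRNs

### 3.1 Every CRN can be robustly simulated

Let $\mathcal C$ have $m$ reactions. Fix positive integers $\rho_1,\dots,\rho_m$, which will be the initial rates of the simulated reactions, and fix $a,\varepsilon>0$. We consider all initial states $\mathbf y_0$ in which every reactant species has concentration at least $a$. Choose parameters in the following order.

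- A rational $\gamma\in(0,1)$ such that $\alpha=1+\gamma$ satisfies $\alpha^3\le1+\varepsilon$.
- An integer $\nu\ge126\max_j\rho_j/\gamma$.
- A rational $\delta>0$ with $\delta+\delta/\gamma\le\varepsilon$, so small that a total flux of at most $\delta+\delta/\gamma$ changes each $\mathbf y_0^{\mathbf r_j}$ by a factor in $[\alpha^{-1},\alpha]$.

The CRN $\mathcal C^*$ has the following $2m+5$ reactions. The third column is the product of the reactants, so it is the rate up to an unknown constant.

| Reaction | Flux | Reactants | Species decreased |
|---|---|---|---|
| work $j$ | $u_j$ | $\mathbf y^{\mathbf r_j}\,F\,K\,G_j\prod_{i\ne j}W_i$ | $F$, and those decreased by $\mathbf M_j$ |
| record $j$ | $v_j$ | $L_j\,\Theta\,D\,Q\,N\prod_{i\ne j}W_iG_i$ | $L_j,D,Q,N$, and $W_i,G_i$ for $i\neq j$ |
| join | $w$ | $\prod_jP_j^{\nu}$ | each $P_j$, by $\nu$ |
| tick | $\theta$ | $1$ | none |
| supply | $z$ | $A\,B\,\Theta\,H_1\,N$ | $A$ |
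| pace | $s$ | $A\,B\,\Theta^2\,H_2\,Q$ | $B,Q$ |
| brake | $g$ | $K^2\,Z\,A\,B\,\Theta\,H_1\,N$ | $K$ |

Its species are $\mathbf y=\mathbf y_0+\mathbf M\mathbf u$ and
$$
\begin{aligned}
&F=\delta+z-\textstyle\sum_j u_j, && L_j=u_j-v_j, && D=\delta-\textstyle\sum_j v_j,\\
&W_j=v_j+D, && G_j=W_j+\rho_jz, && P_j=v_j-\nu w,\\
&A=w+s-z, && B=w+z-s, && Q=B+D,\qquad N=2w+D,\\
&H_1=24w+s, && H_2=w+s, && \Theta=1+\theta,\quad Z=z,\quad K=1-g .
\end{aligned}
$$
The last column of the table shows that this is a valid specification. Section 4.1 writes out an instance in ordinary notation. We denote the rate constant of work $j$ by $k_j$, and those of tick, supply, pace and brake by $k_\theta,k_z,k_s,k_g$.

With the common factor $\Gamma=FK\prod_iW_i$, the work rates are
$$u_j'=k_j\,\mathbf y^{\mathbf r_j}\,\frac{G_j}{W_j}\,\Gamma,\qquad \frac{G_j}{W_j}=1+\frac{\rho_jz}{W_j}. \tag{1}$$

Intuitively, while $z$ is negligible the work reactions burn the small amount $\delta$ of fuel $F$, and reaction $j$ takes a share proportional to $k_j\mathbf y_0^{\mathbf r_j}$. The record reactions copy these shares into the $W_j$, which freeze when the recording capacity $D$ runs out. Afterwards $z$ grows. This supplies unlimited fuel and turns $G_j/W_j$ into approximately $\rho_jz/W_j$, which cancels $k_j$.

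The danger is that $z$ grows too early. It must stay far below *every* share, and the shares can be arbitrarily small. The join reaction provides a quantity $w$ that is far below every share. The supply and pace reactions form the gate, which keeps $z=O(w)$ until $D$ falls below $w$. The brake only regulates the final speed.

In the next three lemmas the rate constants are fixed and arbitrary, and $c,C$ denote positive constants that may depend on them.

**Lemma 3.1.** The trajectory of $\mathcal C^*$ exists for all $t\ge0$. Every flux and every species outside $\Lambda$ is positive for $t>0$. Moreover, $K=1/(1+\beta z^2)$ for a constant $\beta>0$.

*Proof.* Nonnegativity of the species gives
$$D,W_j\le\delta,\qquad \nu w\le v_j\le W_j,\qquad |z-s|\le w,\qquad \textstyle\sum_ju_j\le\delta+z,\qquad g\le 1. \tag{2}$$
Hence $A,B,N\le3\delta$ and $H_1\le25\delta+z$, so $z'\le C\Theta(1+z)$. Since $\Theta=1+k_\theta t$, the flux $z$ is bounded on bounded intervals. By (2) so is every other flux, and the trajectory is global.

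All reactants of the work reactions are present initially. By Observation 2.2, positivity spreads to the $L_j$, then to the $P_j$, then to $A,B,H_1,H_2$, and then to $Z$. Finally, comparing brake with supply gives $(1/K)'=(k_g/k_z)zz'$, so we may take $\beta=k_g/(2k_z)$. ∎

The next lemma says that the gate cannot be opened early. Its constant does not depend on the rate constants.

**Lemma 3.2.** If $t>0$ and $D(t)\ge w(t)$, then $z(t)\le125\,w(t)$.

*Proof.* Since $D$ decreases and $w$ increases, $D\ge w$ throughout $[0,t]$. On $(0,t]$ we have
$$z'=\lambda\cdot\frac{H_1}{H_2}\cdot\frac NQ\cdot s',\qquad \lambda=\frac{k_z}{k_s\Theta},\qquad \frac{H_1}{H_2}=1+\frac{23w}{w+s}.$$
The function $\lambda$ is decreasing. Also $1\le N/Q\le3$, because $N-Q=A\geq0$ and $N/Q\le(2w+D)/D$.

If $s(t)\le w(t)$, then $z(t)\le 2w(t)$ by (2), and we are done. So assume $s(t)>w(t)$. Near time $0$ we have $s'\le CAB\le Cw^2$, so $s<w$ at all sufficiently small positive times. Let $t'<t$ be the first positive time at which $s=w$. On $(0,t')$ we have $H_1/H_2\ge12$. Therefore
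$$2w(t')\ \ge\ z(t')\ \ge\ 12\,\lambda(t')\,s(t')\ =\ 12\,\lambda(t')\,w(t').$$
It follows that $\lambda\le1/6$ from time $t'$ on.

Let $\bar w=w(t)$. Since $w/(w+s)$ is increasing in $w$, on $[t',t]$ we get
$$z'\le\Big(\frac12+\frac{12\bar w}{\bar w+s}\Big)s'.$$
Integrating,
$$z(t)\le2\bar w+\frac{s(t)}2+12\bar w\ln\Big(1+\frac{s(t)}{\bar w}\Big).$$
Put $\zeta=z(t)/\bar w$. By (2), $s(t)/\bar w\le1+\zeta$. Substituting gives $\zeta\le5+24\ln(2+\zeta)$, which fails for all $\zeta\ge125$. ∎

Conversely, the gate always opens eventually.

**Lemma 3.3.** $D\to0$, and $z$ grows at least exponentially.

*Proof.* Let $w_1=w(1)>0$. For $t\ge1$ we have $G_i\ge W_i\ge v_i(1)>0$ and $2w_1\le N\le3\delta$.

*The recording capacity runs out.* Suppose that $\sum_ju_j\le\delta$ for all time. Then $\mathbf y^{\mathbf r_j}$ is bounded below, and $F,G_j\ge z$. So for $t\ge1$,
$$u_j'\ge \frac{c\,z^2}{1+\beta z^2}\ge \frac{c\,z(1)^2}{1+\beta z(1)^2}>0,$$
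a contradiction. Hence $\sum_jL_j\ge\sum_ju_j-\delta$ is eventually bounded below by a positive constant. Since $Q\ge D$, the record reactions then give $D'\le-c\,\Theta D^2$. Thus $D=O(t^{-2})$, and in particular $\Theta D\to0$.

*$A$ is eventually bounded below.* Using $w'\geq0$, $H_1\le24H_2$ and $Q\ge B$,
$$A'\ge s'-z'\ge AB\Theta H_2\,\big(k_s\Theta B-72k_z\delta\big).$$
If $A\le w_1$, then $B=2w-A\ge w_1$. Since $\Theta\to\infty$, for large $t$ we have $A'\ge0$ whenever $A\le w_1$. This proves the claim.

*$\Theta B$ is eventually bounded below.* Using $H_1\ge H_2$,
$$B'\ge z'-s'\ge AB\Theta H_2\,\big(2k_zw_1-k_s\Theta D-k_s\Theta B\big).$$
For large $t$ we have $k_s\Theta D\le k_zw_1$. From then on $B'\geq0$, and hence $(\Theta B)'>0$, whenever $k_s\Theta B\le k_zw_1$. This proves the claim.

For large $t$ it follows that $z'=k_zA(\Theta B)H_1N\ge c\,(w+s)\ge c\,z$. ∎

We can now prove our first main result.

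**Theorem 3.4.** Let $\mathcal C$ be a CRN with $m$ reactions, let $\rho_1,\dots,\rho_m$ be positive rationals, and let $a,\varepsilon>0$. There is a CRN $\mathcal C^*$ with $2m+5$ reactions, and rational initial concentrations for its new species, with the following property. For every $\mathbf y_0$ in which each reactant species of $\mathcal C$ has concentration at least $a$, the CRN $\mathcal C^*$ robustly $\varepsilon$-simulates $(\mathcal C,\boldsymbol\kappa,\mathbf y_0)$, where $\kappa_j=\rho_j/\mathbf y_0^{\mathbf r_j}$. A species of $\mathcal C$ is a reactant in $\mathcal C^*$ only if it is one in $\mathcal C$.

In particular, every CRN with any prescribed rate constants and any positive initial state is robustly $\varepsilon$-simulated by a CRN with $2m+5$ reactions.

*Proof.* Multiplying all $\rho_j$ by one number only rescales $\tau$, so assume that they are integers, and use the construction above. Fix its rate constants.

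By Lemma 3.3 there is a time $t_1>0$ with $D(t_1)=w(t_1)$, and a time $t_0$ with $z(t_0)=\delta/\gamma$. By Lemma 3.2, (2) and the choice of $\nu$,
$$\rho_jz\le\gamma W_j\quad\text{on }[0,t_1]. \tag{3}$$
In particular $z(t_1)\le\gamma\delta$, so $t_1<t_0$. By (2), the total work flux up to time $t_0$ is at most $\delta+\delta/\gamma\le\varepsilon$. This is condition 1 of Definition 2.4.

*Measurement.* On $[0,t_1]$, we have $G_j/W_j\in[1,\alpha]$ by (3), and $\mathbf y^{\mathbf r_j}/\mathbf y_0^{\mathbf r_j}\in[\alpha^{-1},\alpha]$ by the choice of $\delta$. Let $T=\int_0^{t_1}\Gamma$. Integrating (1) gives
$$\alpha^{-1}\le\frac{u_j(t_1)}{k_j\mathbf y_0^{\mathbf r_j}T}\le\alpha^2. \tag{4}$$

*Recording.* At time $t_1$, Lemma 3.2 gives $\sum_iL_i=D+z-F\le126w\le\gamma v_j$ for every $j$. Hence
$$v_j(t_1)\le u_j(t_1)\le\alpha v_j(t_1).$$
The function $W_j=\delta-\sum_{i\ne j}v_i$ is nonincreasing, and it is at least $v_j$, which is nondecreasing. So for all $t\ge t_1$,
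$$v_j(t_1)\le W_j(t)\le W_j(t_1)=v_j(t_1)+w(t_1)\le\alpha v_j(t_1).$$
Combining these bounds with (4),
$$\alpha^{-3}\le\frac{k_j\mathbf y_0^{\mathbf r_j}T}{W_j(t)}\le\alpha^2\qquad\text{for all }t\ge t_1. \tag{5}$$

*Simulation.* For $t\ge t_0$ define
$$\tau(t)=\int_{t_0}^t\frac{z\,\Gamma}{T},\qquad \eta_j=\frac{k_j\mathbf y_0^{\mathbf r_j}T}{W_j}\cdot\frac{G_j}{\rho_jz}.$$
Then (1) is exactly the equation $u_j'=\eta_j\kappa_j\mathbf y^{\mathbf r_j}\tau'$. Since $W_j\le\delta\le\gamma z$, we have $G_j/(\rho_jz)\in[1,\alpha]$. By (5), $\eta_j\in[\alpha^{-3},\alpha^3]\subseteq[1-\varepsilon,1+\varepsilon]$.

*Speed.* By Lemma 3.1,
$$\tau'=\frac{zF}{1+\beta z^2}\cdot\frac{\prod_iW_i}{T}.$$
This is bounded, because $F\le\delta+z$. Suppose that $\mathbf y$ is bounded. Then each $u_j'$ is bounded, so $\sum_ju_j=O(t)$, and Lemma 3.3 gives $F/z\to1$. Each $W_i$ has a positive limit, so $\tau'$ has a positive limit. This is condition 3 of Definition 2.4. It also gives $\tau\to\infty$, which establishes condition 3 of Definition 2.3 and so completes condition 2 of Definition 2.4.

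For the last statement, choose rationals $\rho_j$ within a factor $1\pm\varepsilon/3$ of $\kappa_j\mathbf y_0^{\mathbf r_j}$, and apply the first statement with $\varepsilon/3$, assuming $\varepsilon\le1$. ∎

### 3.2 Positive lower semicontinuous functions are robustly computable by output-oblivious CRCs

By Theorem 3.4, we may now design with rate constants known to within 1%. To compute exactly, we need a design whose errors vanish in the limit although the 1% uncertainty does not.

We use a clock with ever longer and cleaner phases, in the manner of the heteroclinic cycle of May and Leonard [14]. It drives two alternating layers of registers, as in [12]. The registers compute $\mathrm{ReLU}$ by stoichiometry, as in [21], and the resulting recurrent network simulates a machine, as in [18]. Notation from Section 3.1 is not reused, and time is the simulated time $\tau$.

The clock has species $U,\bar U,V,\bar V$ with $U+\bar U=V+\bar V=1$, and reactions
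$$
\begin{aligned}
&U+\bar U+\bar V\xrightarrow{1}2U+\bar V, && U+\bar U+V\xrightarrow{1}2\bar U+V, && 2U+\bar U\xrightarrow{1/2}3U, && U+2\bar U\xrightarrow{1/2}3\bar U,\\
&V+\bar V+U\xrightarrow{1}2V+U, && V+\bar V+\bar U\xrightarrow{1}2\bar V+\bar U, && 2V+\bar V\xrightarrow{1/2}3V, && V+2\bar V\xrightarrow{1/2}3\bar V .
\end{aligned}
$$
Let $\xi_1=\ln(U/\bar U)$, $\xi_2=\ln(V/\bar V)$ and $\Phi=-\ln(U\bar UV\bar V)$. The *rounds* $1,2,\dots$ are the successive intervals between sign changes of $\xi_1-\xi_2$. Let $\Phi_n$ be the value of $\Phi$ at the start of round $n$. The signal $\sigma_1=U\bar V$ is *active* in odd rounds, and $\sigma_2=\bar UV$ is active in even rounds.

**Lemma 3.5.** Suppose that the clock's rate constants are perturbed by at most 1%, and that initially $|\xi_1|<-\xi_2$ and $\Phi\ge100$. Then every round ends. Round $n$ lasts at least $\Phi_n/6$, and
$$\Phi_{n+1}\ge1.06\,\Phi_n,\qquad \int_{\text{round }n}\sigma_{\rm active}\ge\frac{\Phi_n}{24},\qquad \int_{\text{round }n}\sigma_{\rm inactive}\le23\,e^{-\Phi_n/2}.$$

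*Proof.* Let $h_i=\tanh(\xi_i/2)$, so that $h_1=U-\bar U$ and $h_2=V-\bar V$. Up to errors of absolute value at most $0.015$,
$$\xi_1'=-h_2+h_1/2,\qquad \xi_2'=h_1+h_2/2 .$$
Let $R=|\xi_1|+|\xi_2|$. Since $\Phi=\sum_i2\ln(2\cosh(\xi_i/2))$, we have $R\le\Phi\le R+3$. Also $\Phi'=h_1\xi_1'+h_2\xi_2'$ is within $0.03$ of $(h_1^2+h_2^2)/2$. So $0.4\le\Phi'\le1.1$ as long as $\Phi\ge100$, and therefore always.

Using $\xi_ih_i\ge|\xi_i|-1$, we find that $\xi_1\xi_2'-\xi_2\xi_1'$ lies in $[R/3,2R]$. Thus the polar angle of $(\xi_1,\xi_2)$ increases at a rate in $[1/(3R),4/R]$. As $R$ grows at most linearly, the angle tends to infinity, and every round ends.

In round $n$ the angle crosses the sector $(-\pi/4,0)+(n-1)\pi$, where the active signal is at least $1/4$. This takes time at least $\pi(\Phi_n-3)/16\ge\Phi_n/6$, which gives the first two inequalities.

In an odd round $\xi_1\ge\xi_2$, so
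$$\bar UV\le\min(e^{-\xi_1},e^{\xi_2})\le e^{-R/2}\le e^{-(\Phi-3)/2}.$$
Even rounds are symmetric. Integrating with $\Phi'\ge0.4$ gives the third inequality. ∎

A *register network* consists of two layers of registers. Each register $R$ has a *target* $\ell_R$, which is an affine function of the other layer with coefficients in $\frac12\mathbb Z$. The exceptions are the input registers $J_1,\dots,J_d$ in layer 2, whose targets are the constants $x_1/2,\dots,x_d/2$. One register $A_0$ in layer 2 is the output register.

A *step* replaces each register of layer 1 by the $\mathrm{ReLU}$ of its target, and then does the same in layer 2. Let $\Psi_{\mathbf x}$ be the resulting map on the values of layer 2. Norms below are maximum norms.

**Lemma 3.6.** Fix a positive box $I$, a register network, and $\eta>0$. Let $\mathbf r^*$ be a nonnegative rational vector of layer-2 values in which every input register equals $1/2$. There is an output-oblivious CRC with rational initial context, having the registers among its species, with the following property.

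For every $\mathbf x\in I$ and all rate constants, there are times $t_0<t_1<\cdots\to\infty$ and errors $e_n\geq0$ with $\sum_{i\ge n}e_i\le\eta/(n+1)$ for all $n\geq0$. The values $\mathbf r[n]$ of layer 2 and $Y[n]$ of the output at time $t_n$ satisfy $\|\mathbf r[0]-\mathbf r^*\|\le e_0$ and $Y[0]\le e_0$, and for $n\ge1$,
$$\big\|\mathbf r[n]-\Psi_{\mathbf x}(\mathbf r[n-1])\big\|\le e_n,\qquad \big|Y[n]-\max(Y[n-1],A_0[n-1])\big|\le e_n .$$

*Proof.* We build a CRN $\mathcal C$, analyze its perturbed trajectories, and compile it.

*Construction.* Add to layer 1 a register $O$ with target $A_0-Y$. It appears in no target. For each register $R$, include species $R,E_R^+,E_R^-$, which will satisfy
$$E_R^+-E_R^-=2(\ell_R-R). \tag{6}$$
If $R$ is in layer $i$, include the reactions
$$\text{up: }\ 2E_R^+\to R+\cdots,\qquad\qquad \text{down: }\ 2E_R^-+R\to\cdots,$$
each with the two clock species of $\sigma_i$ as catalysts. The omitted products maintain (6) in the other layer. Specifically, if the reaction changes $\ell_{R'}$ by $q$, it produces $2|q|$ copies of $E_{R'}^+$ when $q>0$, and $2|q|$ copies of $E_{R'}^-$ when $q<0$. Include also the *export* reaction $O\to Y$, catalyzed by $\sigma_2$. It preserves (6), because it does not change $\ell_O-O$.

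The input species $X_l$ plays the role of $E_{J_l}^+$. Starting with $J_l=1/2$ and $E_{J_l}^-=1$ makes (6) hold for $J_l$. Start $Y$ at $0$. Start the other registers at positive rationals, within $\min(\eta,1)/4$ of $\mathbf r^*$ in layer 2 and equal to $1$ in layer 1. Start their species $E^\pm$ at bounded positive rationals satisfying (6). Start the clock at $U=1/2$ and a small rational $V$. None of these values depends on $\mathbf x$.

Let $c$ be an integer with $I\subseteq(0,c]^d$. The up reaction of $J_l$ has rate constant $c^2/x_l^2$, which is at least $1$ and is bounded on $I$. All other non-clock reactions have rate constant $1$.

Consider an $\varepsilon$-perturbed trajectory, where $\varepsilon\le0.01$ is small compared with $\eta$ and with the initial value of $V$. Lemma 3.5 applies, and $\Phi_1$ is as large as we wish. Below, $C$ and the $O(\cdot)$ bounds depend only on $I$, the register network and $\mathbf r^*$.

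*Inactive reactions have negligible flux.* Call a non-clock reaction active or inactive according to its signal. The *leak* of a round is the total flux of its inactive reactions. Let $M_n\ge1$ bound all concentrations at the start of round $n$, with $M_1=O(1)$.

Each active reaction consumes a species $E^\pm$ of the active layer, or is the export reaction and consumes $O$. In either case, that species is produced only by inactive reactions. So, as long as the leak is at most $1$, the active flux and all concentrations are $O(M_n)$. By Lemma 3.5, the leak is then $O(M_n^3e^{-\Phi_n/2})$.

Since $\Phi_n\ge1.06^{n-1}\Phi_1$, induction shows that for large $\Phi_1$ we can take $M_n\le C^n$, and that the leak of every round $n$ is at most $1/\Phi_n$. In particular the leak never reaches $1$. The trajectory is thus bounded on bounded intervals, so $\tau_{\max}=\infty$.

*Active registers reach their targets.* Fix a round $n$ with active signal $\sigma$, and a register $R$ of the active layer. Split the round into two parts, each with $\int\sigma\ge\Phi_n/48$. For a species $S$, let $\hat S$ be its concentration plus the amount of it still to be produced in this round. Then $\hat S$ is nonincreasing.

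The total production of $E_R^\pm$ in the round is at most some $\iota=O(1/\Phi_n)$. Hence
$$(\hat E_R^+)'\le-\sigma\,\mathrm{ReLU}(\hat E_R^+-\iota)^2,$$
and after the first part $\hat E_R^+\le\iota':=\iota+48/\Phi_n$. In the second part, therefore, at most $\iota'$ of $R$ is produced. There the function $\mu=\min(\hat E_R^-,\hat R)$ satisfies
$$\mu'\le-\tfrac12\sigma\,\mathrm{ReLU}(\mu-\iota')^3$$
almost everywhere. So $\mu\le\iota'+(48/\Phi_n)^{1/2}$ at the end of the round. By (6), at that moment
$$|R-\mathrm{ReLU}(\ell_R)|\le E_R^+/2+\min(E_R^-/2,\,R)=O(\Phi_n^{-1/2}).$$
During the round, $\ell_R$ changes only through the leak. So do the registers of the inactive layer, except for $O$ in even rounds.

*The output.* In an odd round, $Y$ changes only through the leak, and $O$ ends within $O(\Phi_n^{-1/2})$ of $\mathrm{ReLU}(A_0-Y)$. In an even round, $O+Y$ changes only through the leak, and the export reaction drains $O$ to $O(1/\Phi_n+M_ne^{-\Phi_n/48})=O(1/\Phi_n)$.

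Hence rounds $2n-1$ and $2n$ together perform one step and replace $Y$ by $\max(Y,A_0)$, with error $e_n=O(\Phi_{2n-1}^{-1/2})$. These errors decrease geometrically, so the required tail bounds hold when $\Phi_1$ is large and $\varepsilon$ is small.

*Compilation.* Every reactant of $\mathcal C$ starts above a positive bound independent of $\mathbf x$. Every reaction has a rational initial rate independent of $\mathbf x$, since the factor $c^2/x_l^2$ cancels $X_l(0)^2$. Theorem 3.4 therefore gives a single CRN that robustly $\varepsilon$-simulates $\mathcal C$ for all $\mathbf x\in I$, and in which $Y$ is not a reactant. Let $t_0$ be the time in Definition 2.4, and let $t_n$ be the real time at which round $2n$ ends. ∎

Our second main result follows by programming the register network.

**Theorem 3.7.** Let $I$ be a positive box, and let $f:I\to\mathbb R_{\ge0}$ be bounded and not identically $0$.

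1. $f$ is robustly computable by an output-oblivious CRC with rational initial context if and only if $f$ is positive and lower semicomputable.
2. $f$ is robustly computable by an output-oblivious CRC if and only if $f$ is positive and lower semicontinuous.

*Proof.* **Necessity.** Set all rate constants to $1$. All inputs in $I$ have the same support, so by Observation 2.2 either $Y$ stays $0$ on every input or $Y(1)>0$ on every input. As $Y$ is nondecreasing, $f$ is positive and $f(\mathbf x)=\sup_{n\in\mathbb N}Y(n)$.

Each $Y(n)$ is continuous in $\mathbf x$, so $f$ is lower semicontinuous. The solution of a polynomial initial value problem with rational coefficients is computable from the initial state throughout its interval of existence [11]. So if the context is rational, $Y(n)$ is computable from $(n,\mathbf x)$, and $f$ is lower semicomputable.

**Sufficiency in 1.** A positive lower semicontinuous function on $I$ has a positive minimum. Choose a dyadic $b>0$ and an integer $c\ge2$ with $b\le f\le c$ and $I\subseteq(0,c]^d$.

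*Approximation from below.* A *tent* is a function $\mathrm{ReLU}(h-2^L\|\mathbf x-\mathbf p\|_1)$, where $L\in\mathbb N$, and $h\in[0,c]$ and $\mathbf p\in[0,c]^d$ are dyadic. Enumerate the tents whose support lies in some box $O_j$ of Definition 2.1 and whose height is at most $h_j$, listing each infinitely often. Lower the height of the $i$th tent by $b2^{-i}$, stopping at $0$. This gives a computable sequence of tents $g_i$ such that, on $I$,
$$g_i\le f-b2^{-i},\qquad \limsup_i g_i=f. \tag{7}$$

*A program for the tents.* Let $\mathrm{cl}(q)=\mathrm{ReLU}(q)-\mathrm{ReLU}(q-c)$, which clips $q$ to $[0,c]$. We use a fixed number of *analog* registers $A_0,A_1,\dots$, with instructions $A_i\leftarrow\mathrm{cl}(\ell)$, where $\ell$ is one of
$$0,\quad 1,\quad x_l,\quad A_j,\quad A_j+A_{j'},\quad A_j-A_{j'},\quad A_j/2 .$$
These instructions produce every dyadic constant in $[0,c]$. They compute $|x_l-p_l|=\mathrm{cl}(x_l-p_l)+\mathrm{cl}(p_l-x_l)$, then $\min(c,2^L\|\mathbf x-\mathbf p\|_1)$ by adding and doubling, and then the tent by one subtraction.

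Let *block* $i$ be such a sequence for $g_i$. It writes each register before reading it, and it writes $A_0$ only in its last instruction. If it has $B_i$ instructions, precede it by $2^{B_i+i}$ idle steps.

The concatenation of the blocks is a computable sequence. Since counter machines are Turing universal [15], some counter machine executes this sequence in order, with additional idle steps in between. Each of its states $q$ carries an analog instruction or is idle. It also tests one counter $N_{l(q)}$ for zero, and the result determines the next state and a change in $\{-1,0,1\}$ to each counter. Counters never become negative.

*The machine as a register network.* Layer 2 holds an indicator $T_q$ for each state, the counters, the analog registers and the input registers. Let $\mathrm{sat}(q)=\mathrm{ReLU}(q)-\mathrm{ReLU}(q-1)$, and put
$$\chi_{q,0}=\mathrm{sat}\big(3(T_q-N_{l(q)})-1\big),\qquad \chi_{q,1}=\mathrm{sat}(3T_q-1)-\chi_{q,0}.$$
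Suppose that the indicators and counters are within $1/6$ of a machine configuration. Then the $\chi$ belonging to the transition about to be taken is exactly $1$, and all the others are exactly $0$.

The target of $T_{q'}$ is the sum of the $\chi$'s of the transitions into $q'$. The target of $N_l$ is $\mathrm{ReLU}(N_l)$ plus the sum of the $\chi$'s weighted by their changes to $N_l$. The target of $A_i$ is
$$\sum_q\mathrm{cl}\big(\ell_{q,i}-5c(1-T_q)\big).$$
Here $\ell_{q,i}$ is the expression that state $q$ assigns to $A_i$, with $2J_l$ in place of $x_l$, and it is $A_i$ itself if $q$ makes no such assignment. All these targets are integer combinations of $\mathrm{ReLU}$s of affine functions of layer 2. We take those $\mathrm{ReLU}$s as layer 1.

Apply Lemma 3.6 with $\eta\le1/6$, starting from the initial configuration with all analog registers $0$.

*Errors.* By induction on $n$, after step $n$ the indicators have error at most $e_n$, the counters have error at most $e_0+\dots+e_n\le1/6$, and the analog registers are at most $c+e_n$. Indeed, these bounds make the $\chi$'s exact. They also give $\ell_{q,i}\le3c$, so only the current state contributes to the target of $A_i$.

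Thus step $n$ executes its analog instruction with an additional error of at most $C(e_{n-1}+e_n)$, where $C$ depends only on $c$. An instruction at most doubles earlier errors, and an idle step does not amplify them.

Block $i$ begins at a step $n_i>2^{B_i+i}$, and the additional errors from that step on sum to at most $2C\eta/n_i$. So from the end of block $i$ until $A_0$ is next written,
$$|A_0-g_i(\mathbf x)|\le2C\eta\,2^{-i}.$$
Also $\sum_{n\ge n_i}e_n\le\eta2^{-i}$, and $A_0\le(2C+1)\eta$ before block 1 ends. Take $\eta\le b/(2C+2)$. Then (7) gives, for every $n$,
$$A_0[n]+\sum_{n'>n}e_{n'}\le f(\mathbf x).$$
By Lemma 3.6 and induction on $n$, the same inequality holds with $Y[n]$ in place of $A_0[n]$. So $Y\le f(\mathbf x)$ at all times. On the other hand, one step after block $i$ ends, $Y\ge g_i(\mathbf x)-b2^{-i}$. By (7), $Y\to f(\mathbf x)$.

**Sufficiency in 2.** Take $b$ and $c$ as above. Let $(O_i,h_i)_{i\ge1}$ be a computable list of *all* pairs consisting of an open rational box and a rational in $[b,c]$. Let $\omega_i=1$ if $f\ge h_i$ on $O_i\cap I$, and let $\omega_i=0$ otherwise. Put $\omega=1+\sum_i2\omega_i3^{-i}$.

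Numbers of this form lie in a Cantor set in $[1,2]$. We can compute a finite union $\Omega_i$ of open rational intervals that contains such a number exactly when its $i$th digit $\omega_i$ is $1$. The function
$$\hat f(\mathbf x,x_{d+1})=\sup\big(\{b\}\cup\{h_i:\mathbf x\in O_i,\ x_{d+1}\in\Omega_i\}\big)$$
is positive, bounded and lower semicomputable on $I\times[1,2]$, and $\hat f(\cdot,\omega)=f$. Apply part 1 to $\hat f$, and move its last input species into the initial context with concentration $\omega$. ∎

The network in part 2 depends only on $I$, $b$ and $c$. The function it computes is selected by a single initial concentration.

## 4 Examples

### 4.1 A parabola

Consider $\emptyset\to Y_1$ and $Y_1\to Y_1+Y_2$ with unit rate constants, starting from $Y_1=1$ and $Y_2=0$. This CRN traces $Y_2=(Y_1^2-1)/2$. Here $\rho_1=\rho_2=1$, and the compiled network is
$$
\begin{aligned}
F+K+G_1+W_2&\to K+G_1+W_2+L_1+Y_1\\
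Y_1+F+K+G_2+W_1&\to Y_1+K+G_2+W_1+L_2+Y_2\\
L_1+\Theta+D+Q+N+W_2+G_2&\to\Theta+P_1\\
L_2+\Theta+D+Q+N+W_1+G_1&\to\Theta+P_2\\
\nu P_1+\nu P_2&\to A+B+Q+2N+24H_1+H_2\\
\emptyset&\to\Theta\\
A+B+\Theta+H_1+N&\to2B+\Theta+H_1+N+Q+F+Z+G_1+G_2\\
A+B+2\Theta+H_2+Q&\to2A+2\Theta+H_1+2H_2\\
2K+Z+A+B+\Theta+H_1+N&\to K+Z+A+B+\Theta+H_1+N .
\end{aligned}
$$
Initially $F,D,Q,N,W_j,G_j$ equal $\delta$, the species $\Theta,K,Y_1$ equal $1$, and the rest equal $0$. For every choice of the nine rate constants, $Y_1\to\infty$, and at all times
$$Y_2=(1+O(\varepsilon))\,\frac{Y_1^2-1}{2}+O(\varepsilon),$$
with absolute constants in the $O(\cdot)$ terms.

### 4.2 Arbitrary dynamics

**Corollary 4.1.** Let $\mathbf v$ be a continuous vector field on a positive box $I$, let $\mathbf y_0\in I$, and let $\varepsilon>0$. There is a CRN such that, for all rate constants, $\mathbf y$ stays within $\varepsilon$ of $\mathbf y_0$ until some time $t_0$. Afterwards, under a time change as in Definition 2.4, $\|d\mathbf y/d\tau-\mathbf v(\mathbf y)\|\le\varepsilon$ whenever $\mathbf y\in I$.

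*Proof.* Approximate $\mathbf v(\mathbf y)_i/y_i$ uniformly on $I$ by a polynomial $p_i$. Each term of $y_ip_i$ is the rate of a reaction that has $Y_i$ as a reactant and changes it by $\pm1$. Apply Theorem 3.4 with a sufficiently small error parameter. ∎

So any oscillation, switch or trapping region that persists under small time-dependent perturbations occurs in some CRN for all rate constants. For a chaotic field, the guarantee is a pseudo-trajectory, not closeness to one fixed solution for all time.

One compiled network can also serve a whole box of inputs, with the prescribed constants independent of the input.

**Corollary 4.2.** Let a CRC with prescribed rate constants have trajectories $\mathbf y^{\mathbf x}$ defined on $[0,T]$ for all $\mathbf x$ in a positive box, and let $\varepsilon>0$. There is one CRN that, for all such $\mathbf x$ and all rate constants, traces $\mathbf y^{\mathbf x}$ on $[0,T]$ to within $\varepsilon$, up to a time change. Each original input species is represented by a sum of two species.

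*Proof.* Add new input species $X_l'$ and reactions $X_l'\to X_l$ with a large initial rate $\rho$. Start each original species at a positive rational within $\eta$ of its context value, or of $0$ for an input species. The initial rates are now independent of $\mathbf x$. So Theorem 3.4 gives one CRN simulating this network, with the original rate constants correct to within a factor $1\pm\eta$.

Since $X'_l$ decays at a rate proportional to $\rho$, we have $\int X_l'\,d\tau=O(1/\rho)$. Replace the coordinate $X_l$ by $X_l+X_l'$. While the resulting vector is within distance $1$ of $\mathbf y^{\mathbf x}$, it satisfies the original initial value problem up to an integrated error $O(\eta+1/\rho)$. Grönwall's inequality finishes the proof. ∎

### 4.3 Turing machines that halt

**Corollary 4.3.** For every Turing machine there is an output-oblivious CRC with rational initial context such that, on input $1+1/n$ and for all rate constants:

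- if the machine halts on $n$, then $Y\to1$;
- otherwise $Y\le0.01$ at all times.

*Proof.* On $[1,2]$, let $f=1$ on a small open interval around $1+1/n$ for each $n$ on which the machine halts, and let $f=0.01$ elsewhere. Choose the intervals computably, each containing only one point of the form $1+1/n$. Then $f$ is lower semicomputable, and Theorem 3.7 applies. ∎

An observer who knows nothing about the rate constants may therefore stop the experiment on seeing $Y>1/2$. It also follows that it is undecidable whether some choice of rate constants drives a given species above $1/2$. In contrast, reachability under the adversary of stable computation is decidable in polynomial time [6].

## 5 Negative result: Exact simulation is impossible

The error in Theorem 3.4 cannot be removed.

**Proposition 5.1.** Fix a CRN, an initial state and two species. The pairs of concentrations that these species attain, over all times and all rate constants, either lie on a line or include a nonempty open subset of the plane. In particular, no CRN traces an arc of a parabola exactly for all rate constants.

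*Proof.* Discard the reactions that never occur. By Observation 2.2, we can order the others as $1,\dots,m$ so that the reactants of each are initially present or are produced by earlier reactions. Let $\mathbf u(\mathbf k)$ be the flux at time $1$, allowing rate constants equal to $0$.

We claim that for each $j$ there is a point with $k_1,\dots,k_j>0$ and all other constants $0$, at which the trajectory exists on $[0,1]$ and $(\partial u_i/\partial k_l)_{i,l\le j}$ is nonsingular. At the point obtained for $j-1$, we have $\partial u_j/\partial k_l=0$ for $l<j$, and $\partial u_j/\partial k_j=\int_0^1\mathbf y^{\mathbf r_j}>0$. So the $j\times j$ matrix is block triangular and nonsingular. It stays nonsingular for small $k_j>0$, which proves the claim.

By the inverse function theorem, the attainable fluxes include an open subset of $\mathbb R^m$. The pair of concentrations is an affine function of the flux. If this function has rank $2$ it is open, and otherwise its image lies on a line. ∎

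It is also essential that the rate constants do not change arbitrarily over time. Under the adversary of stable computation, reachability includes mass-action reachability and is preserved by scaling and adding states [8], so the set of reachable states is convex. Any CRN that passes near the points $(1,0)$ and $(5,12)$ of the parabola in Section 4.1 can thus be driven by that adversary to near $(3,6)$, whereas the parabola passes through $(3,4)$.

## 6 Conclusion

A mass-action CRN needs no information about its rate constants other than that they are positive and constant. It can measure them, wait until the measurement is certainly accurate, and then run any prescribed dynamics up to an arbitrarily small perturbation. It can also compute exactly, with an output that it never has to retract.

The main open question is whether Theorem 3.4 holds with at most two reactants per reaction. The usual way to lower the order of a reaction introduces intermediate steps whose rate constants must themselves be controlled, so it does not apply directly. A second question is whether all auxiliary species can be kept bounded when the simulated trajectory is bounded. The bounded compilation of [9] relies on prescribed rate constants.

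We have also left open how the start-up time must depend on the ratio of the largest rate constant to the smallest. Finally, it would be interesting to extend Theorem 3.7 to unbounded functions and to inputs that may be zero.
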